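# A short proof of the effective Iitaka fibration theorem in Kodaira dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viehweg and Zhang proved that the Iitaka fibration of a variety of Kodaira dimension two is defined by a computable pluricanonical system, depending only on two invariants of the general fibre. We give a short proof with an explicit bound. Beyond the canonical bundle formula and a Reider-type criterion, it uses only classical facts about smooth surfaces and the pigeonhole principle. In particular, it does not use the Alexeev–Mori boundedness theorems.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth projective variety with $\kappa(X)=2$, and let $F$ be a general fibre of its Iitaka fibration. Let $b$ be the least positive integer with $|bK_F|\neq\emptyset$. Let $\beta$ be the middle Betti number of a smooth model of the associated $\mathbb Z/b$-cover of $F$. With $\varphi$ Euler's function, put
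$$r=b\cdot\operatorname{lcm}\{k:\varphi(k)\le\beta\}\ge 2,\qquad m_0(r)=2^{2^{(8r)^{432}}}.$$

**Theorem 1.** *For every multiple $m$ of $r$ with $m\ge m_0(r)$, the map defined by $|mK_X|$ is birational to the Iitaka fibration.*

Taking $m=r\,m_0(r)$ gives the main theorem of Viehweg and Zhang [VZ, Theorem 0.2], including computability and independence of $\dim X$. As in [VZ], the theorem reduces to a statement about surfaces. Put
$$A_r=\Big\{\frac{v}{ru}:\ u,v\in\mathbb Z_{>0},\ v\le r\Big\}\subset(0,1].$$

**Theorem 2.** *Let $r\ge2$ be an integer and $Y$ a smooth projective surface. Let $D$ be a $\mathbb Q$-divisor with all coefficients of the form $1-a$, $a\in A_r$. Let $L_Y$ be a nef $\mathbb Q$-divisor with $rL_Y$ integral. If $K_Y+D+L_Y$ is big, then $|\lfloor m(K_Y+D+L_Y)\rfloor|$ defines a birational map for every multiple $m$ of $r$ with $m\ge m_0(r)$.*

### Previous proofs

The proof in [VZ] uses the log minimal model program, log abundance, nef reduction, and the effective boundedness theorems for log surfaces of Alexeev and Mori [A, AM]. It separates cases according to the Iitaka dimensions of $K_Y+D$ and $L_Y$, the nef dimension of $L_Y$, and the irregularity of $Y$.

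The shortest earlier argument I know is outlined by Todorov and Xu [TX, §4]. It allows any DCC set of coefficients. It requires extending the results of [AM] to include a nef summand, and then treats three outcomes of a minimal model program.

Birkar and Zhang [BZ] proved the existence of a bound in every Kodaira dimension, using generalized pairs and the ACC theorems of [HMX2]. A recently claimed proof of the full effective Iitaka conjecture is reported in [LW, §1.1]. I have not examined that proof and do not use it.

### What is new

The contribution is the proof of Theorem 2. It treats all $(Y,D,L_Y)$ at once, and every surface in it is smooth. It uses no boundedness or ACC theorem, log minimal model program, abundance theorem or pseudo-effective threshold. The lower bound for the volume, for which [VZ] and [TX] rely on [AM] even when $L_Y=0$, is proved directly in §4. The proof also gives a closed formula for the bound, which I have not tried to optimize, and it needs no hypothesis on the singularities of $\operatorname{Supp}D$.

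The idea is as follows. Let $P$ be the positive part of $K_Y+D+L_Y$. A multiple of $P$ of order $1/\sqrt{P^2}$ defines a birational map. So if $P^2$ is tiny, the class of $P$ is tiny on a model of bounded degree. Dirichlet approximation rounds a bounded multiple of $P$ to an integral class $T$ of length less than one, which forces $T\equiv0$. But the shape of $A_r$ ensures that the rounding goes upwards along every curve of positive $P$-degree. Hence $P\cdot T>0$, a contradiction.

Bounding a volume by first passing to a birationally bounded model is the strategy of Tsuji, Hacon–McKernan [HM], Takayama [Ta] and Hacon–McKernan–Xu [HMX1]. The rounding condition and the use of Diophantine approximation are borrowed from Shokurov's theory of complements [Sh, PS]. No theorem from these sources is needed.

### Results used

**Canonical bundle formula** (Fujino–Mori [FM, Propositions 2.2 and 2.8, Theorem 3.1, §4]). *For $X$ and $r$ as in Theorem 1, there are a smooth projective model $Y$ of the base of the Iitaka fibration $f:X\dashrightarrow Y$ and divisors $D,L_Y$ as in Theorem 2, such that pullback by $f$ identifies*
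$$H^0(Y,\lfloor m(K_Y+D+L_Y)\rfloor)\cong H^0(X,mK_X)\quad\text{for all positive multiples }m\text{ of }b.$$

Since $\kappa(X)=2$, the divisor $K_Y+D+L_Y$ is big. Thus Theorem 2 implies Theorem 1.

**Reider-type criterion** (Maşek [Ma, Proposition 4], in the form given in [C, §2.3]). *Let $M$ be a nef $\mathbb Q$-divisor on a smooth projective surface $S$. Suppose that $M^2>8$ and that $M\cdot C\ge4$ for every irreducible curve $C$ through a very general point. Then $|K_S+\lceil M\rceil|$ defines a birational map.*

We also use textbook facts on smooth surfaces: Zariski decomposition, the Hodge index theorem, adjunction, Bertini's theorem, Noether's formula, Mori's cone theorem, and the following.

**Negativity.** *Let $\mathcal E$ be a set of curves with negative definite intersection matrix. If a $\mathbb Q$-divisor $G$ has negative coefficients only along $\mathcal E$, and $G\cdot E\le0$ for all $E\in\mathcal E$, then $G\ge0$.*

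Indeed, write $G=G^+-G^-$ with $G^\pm$ effective and without common components. Then $0\ge G\cdot G^-\ge-(G^-)^2$, so $G^-=0$.

## 2. Rounding

Fix $r\ge 2$ and put $c=(8r)^{16}$.

Let $a=v/(ru)\in A_r$, let $n$ be a multiple of $r$, and let $k\in\mathbb Z$. Since $k-na\in\frac1u\mathbb Z$ and $a\le\frac1u$, we have
$$k<(n+1)a\ \Rightarrow\ k\le na,\qquad\qquad k>(n-1)a\ \Rightarrow\ k\ge na.\tag{1}$$

**Lemma 3.** *Let $a_1,\dots,a_s$ be positive real numbers and $q\ge2$ an integer. There are a positive multiple $n$ of $r$ with $qn\le(qr)^{2^s}$ and integers $k_i$ such that*
$$|k_i-na_i|<1/q\qquad\text{and}\qquad k_i<(n+1)a_i\qquad(1\le i\le s).$$

*Proof.* Order the numbers so that $a_1\ge\dots\ge a_s$. Put $Q_i=(qr)^{2^{i-1}}$, so that $Q_{j+1}=qrQ_1\cdots Q_j$. Let $j\in\{0,\dots,s\}$ be maximal such that $a_i\ge1/Q_i$ for all $i\le j$.

Divide $(\mathbb R/\mathbb Z)^j$ into $Q_1\cdots Q_j$ half-open boxes with sides $1/Q_i$. Two of the points $t(ra_1,\dots,ra_j)$, for $t=0,\dots,Q_1\cdots Q_j$, lie in the same box. Subtracting them gives a positive multiple $n$ of $r$ with $qn\le Q_{j+1}\le(qr)^{2^s}$, and integers $k_i$ with
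$$|k_i-na_i|<1/Q_i\le\min(1/q,\,a_i)\qquad(i\le j).$$
For $i>j$ take $k_i=0$. This works because $0<na_i\le na_{j+1}<n/Q_{j+1}\le1/q$. ∎

**Lemma 4.** *Let $x=\ell/r+\sum_{i=1}^s(1-a_i)$, where $\ell\ge-2r$ is an integer and $a_i\in A_r$. If $x>0$, then $x\ge4/c$.*

*Proof.* Absorb the terms with $ra_i\in\mathbb Z$ into $\ell/r$. The remaining terms are at least $1/2$, so $x\ge1/2$ if $s\ge5$. If $s\le4$, apply Lemma 3 with $q=8$, so that $n\le c/8$. By (1), $0\le na_i-k_i<1/8$. Hence $nx+\sum(na_i-k_i)$ is a positive integer, and $nx\ge1/2$. ∎

## 3. Birationality in terms of the volume

We now begin the proof of Theorem 2. The letter $C$ always denotes an irreducible curve.

Let $K_Y+D+L_Y=P_Y+N$ be the Zariski decomposition. Successively contract $(-1)$-curves of $P_Y$-degree zero until none remain. This gives $g:Y\to S$ with $S$ smooth and $P_Y=g^*P$, where $P$ is nef and big. Put $K=g_*K_Y$, $B=g_*(D-N)$ and $L=g_*L_Y$. Then
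$$P=K+B+L,$$
$L$ is nef, and $rL$ is integral. Since $N\ge0$, it suffices to prove that $|\lfloor mP\rfloor|$ defines a birational map.

Call a curve $C\subset S$ *null* if $P\cdot C=0$. By the Hodge index theorem, the null curves are finite in number and have negative definite intersection matrix. None is a $(-1)$-curve, so each satisfies $K\cdot C\ge0$ and hence $B\cdot C\le0$. All components of $g_*N$ are null, so negativity gives $B\ge0$.

For every curve $C\subset S$ put $a(C)=1-\operatorname{mult}_CB$. Then
$$0<a(C)\le1,\qquad\text{and}\qquad a(C)\in A_r\ \text{ if $C$ is not null}.\tag{2}$$
Raise the coefficients of the null curves to one:
$$\Delta=B+\sum_{C\text{ null}}a(C)\,C.$$
Every coefficient of $\Delta$ is $1$ or $1-a$ with $a\in A_r$. In particular, its nonzero coefficients are at least $1/r$.

**Lemma 5.** *For every nef integral divisor $H$ on $S$,*
$$2H^2+(\Delta-B)\cdot H\le 2(P\cdot H)^2/P^2.$$

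*Proof.* For a null curve $C$, adjunction gives
$$0=P\cdot C\ge(K+C)\cdot C-a(C)C^2\ge-2-a(C)C^2.$$
Put $H'=H+\frac12\sum a(C)C$, summing over the null curves with $H\cdot C\ge1$. Each of these satisfies $H'\cdot C\ge1+\frac12a(C)C^2\ge0$, so $H'$ is nef. Since $P\cdot H'=P\cdot H$, the Hodge index theorem gives
$$H^2+\tfrac12(\Delta-B)\cdot H=H'\cdot H\le H'^2\le(P\cdot H)^2/P^2.\qquad∎$$

Put $w=\min(1,\sqrt{P^2})$.

**Proposition 6.** *If $r\mid m$ and $m\ge3c/w$, then $|\lfloor mP\rfloor|$ defines a birational map.*

*Proof.* There are only countably many curves of negative self-intersection. So a curve $C$ through a very general point has $C^2\ge0$, and it is nef and not null. We claim that $y=(P\cdot C)/w$ is at least $2/c$.

If $C^2\ge1$, the Hodge index theorem gives $y\ge1$. If $C^2=0$, then $K\cdot C\ge-2$, so Lemma 4 applies to the number $(K+\Delta+L)\cdot C\ge P\cdot C>0$. Together with Lemma 5, it gives
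$$4/c\le(K+\Delta+L)\cdot C=P\cdot C+(\Delta-B)\cdot C\le y+2y^2.$$
This proves the claim.

Since $m-1\ge2c/w$, the nef divisor $M=(m-1)P+L$ satisfies $M^2>8$ and $M\cdot C\ge4$. By the Reider-type criterion,
$$K+\lceil M\rceil=mK+mL+\lceil(m-1)B\rceil$$
defines a birational map.

For $a\in A_r$, applying (1) to $k=\lfloor(m-1)a\rfloor+1$ gives $\lceil(m-1)(1-a)\rceil\le m(1-a)$, as also observed in [VZ]. So by (2), $K+\lceil M\rceil\le mP$ along every curve that is not null. If $\psi\in\mathbb C(S)^*$ is a section of $K+\lceil M\rceil$, then $\operatorname{div}\psi+mP$ has negative coefficients only along null curves, and it has degree zero on them. By negativity it is effective. Thus $H^0(K+\lceil M\rceil)\subset H^0(\lfloor mP\rfloor)$. ∎

## 4. The lower bound for the volume

Theorem 2 follows from Proposition 6 and the next statement.

**Proposition 7.** $3c/w\le m_0(r)$.

*Proof.* We may assume $w<1$, so that $P^2=w^2$. Choose a multiple $m$ of $r$ in $[3c/w,\,4c/w]$, and let $H$ be a general member of the moving part of $|\lfloor mP\rfloor|$. By Proposition 6 and Bertini's theorem, $H$ is an irreducible curve with $H^2\ge1$. Moreover,
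$$P\cdot H\le mP^2\le4cw.\tag{3}$$
If $P\cdot H\ge1$, then $3c/w\le12c^2$ and we are done. So assume $P\cdot H<1$.

**Step 1. Degrees are bounded.** The integer $K\cdot H$ is at most $P\cdot H$, so $K\cdot H\le0$. An effective canonical divisor is therefore supported on the finitely many curves orthogonal to $H$. Hence $p_g(S)\le1$.

Adjunction gives $(B+L)\cdot H=P\cdot H-K\cdot H<3+H^2$. Lemma 5 and (3) give $2H^2+(\Delta-B)\cdot H\le32c^2$. Adding these,
$$H^2+(\Delta+L)\cdot H\le32c^2+3.$$
Since $B_{\rm red}\le r\Delta$, it follows that
$$(B_{\rm red}+3H+rL)\cdot H\le 2r(32c^2+3)\le d,\qquad\text{where }d=c^3.\tag{4}$$

**Step 2. Models and a norm.** A *model* is a smooth projective surface $Z$ with a birational morphism $S\to Z$ such that $H$ and $L$ are pullbacks of divisors on $Z$, again written $H$ and $L$. Let $K_Z,B_Z,P_Z$ be the pushforwards of $K,B,P$. Their $H$-degrees are unchanged, and $P_Z$ is nef. For a morphism of models $\sigma:Z'\to Z$, negativity applied to $\sigma^*P_Z-P_{Z'}$ gives
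$$K_{Z'}+B_{Z'}\le\sigma^*(K_Z+B_Z).\tag{5}$$

For a real numerical divisor class $x$ on a model $Z$, put
$$\|x\|^2=2(x\cdot H)^2-x^2.$$
The intersection form is negative definite on $H^\perp$, and $H^2\ge1$. Decomposing classes along $\mathbb RH\oplus H^\perp$ shows that $\|\cdot\|$ is a Euclidean norm, with
$$|x\cdot y|\le\|x\|\,\|y\|\qquad\text{and}\qquad|x\cdot H|\le\|x\|.$$
A nef class satisfies $\|x\|\le\sqrt2\,x\cdot H$. A nonzero integral class satisfies $\|x\|\ge1$, because $\|x\|^2$ is an integer.

Let $C_1,\dots,C_s$ be the components of $B_Z$. We claim that for any $R\ge d$,
$$\|K_Z\|\le R\quad\Longrightarrow\quad s\le2R^2\ \text{ and }\ \sum\|C_i\|\le8R^3.\tag{6}$$
By (4), at most $d$ components have positive $H$-degree. The others lie in $H^\perp$, so their classes are linearly independent. By Noether's formula their number is at most
$$h^{1,1}(Z)=10-8h^1(\mathcal O_Z)+10p_g(Z)-K_Z^2\le20+R^2.$$
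Thus $s\le2R^2$. Adjunction gives
$$\|C_i\|^2\le2(C_i\cdot H)^2+2+K_Z\cdot C_i\le(2d+2+R)\,\|C_i\|.$$
So $\|C_i\|\le4R$, which proves (6).

**Step 3. A good model.** Call a point of a reduced curve *bad* if it is singular but not an ordinary node. We construct a model $\pi:S\to Z$ such that

$$\|K_Z\|\le d^4,\ \text{ and $\pi$ is an isomorphism over every bad point of }(B_Z)_{\rm red}.\tag{7}$$

Starting from $S$, contract $(-1)$-curves orthogonal to both $H$ and $L$ until none remain. Call the resulting model $Z_0$. By the cone theorem, each $K_{Z_0}$-negative extremal ray is spanned either by a $(-1)$-curve, or by a curve $C$ with $C^2\ge0$ and $K_{Z_0}\cdot C\ge-3$. In the first case $3H+rL$ has degree at least one on the curve. In the second case $H\cdot C\ge1$. Hence $K_{Z_0}+3H+rL$ is nef. Both this divisor and $3H+rL$ have $H$-degree at most $d$, so
$$\|K_{Z_0}\|\le2\sqrt2\,d\le3d.$$
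By (6), the curve $\Gamma=(B_{Z_0})_{\rm red}$ has $s_0\le18d^2$ components, and $\|\Gamma\|\le216d^3$.

Now start from $Z=Z_0$. As long as $(B_Z)_{\rm red}$ has a bad point over which $S\to Z$ is not an isomorphism, blow up that point. The morphism from $S$ factors through the blow-up, so the result is again a model. By (5), $B_Z$ is supported on the total transform of $\Gamma$. So each centre is a bad point of the reduced total transform of $\Gamma$. We bound the length $t$ of any sequence of blow-ups with this last property.

Consider the number $e=\frac12\Gamma\cdot(K_{Z_0}+\Gamma)=-\chi(\mathcal O_\Gamma)$. Blowing up a point of multiplicity $\mu$ and passing to the reduced total transform lowers this number by $(\mu-1)(\mu-2)/2$. It never falls below $-s_0$, since the number of connected components is unchanged. So at most $e+s_0$ centres have $\mu\ge3$.

A bad double point is analytically $y^2=x^k$ with $k\ge3$. It produces a triple point after one blow-up if $k\ge4$, and after two if $k=3$. Extend the sequence, if necessary, so that these triple points are blown up too. Then every centre either has $\mu\ge3$, or is the parent or grandparent of such a centre in the tree of infinitely near points. Therefore
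$$t\le3(e+s_0)\le\tfrac32\|\Gamma\|\,(\|\Gamma\|+3d)+54d^2\le d^7.$$
So the process stops, and $\|K_Z\|^2=\|K_{Z_0}\|^2+t\le d^8$. This proves (7).

**Step 4. Rounding $P$ to an integral class.** On this model write $B_Z=\sum_{i=1}^s(1-a_i)C_i$. By (2), (6) and (7),
$$a_i>0,\qquad s\le2d^8,\qquad\sum\|C_i\|\le8d^{12}.$$
Apply Lemma 3 with $q=d^{13}$ to obtain $n$ and $k_1,\dots,k_s$. Define the integral divisor
$$T=n(K_Z+L)+\sum(n-k_i)C_i=nP_Z+\sum(na_i-k_i)C_i.$$

*We claim that $T\not\equiv0$.* For each curve $C\subset S$ define integers $\lambda(C)$ and $p_i(C)\ge0$ by
$$\pi^*\Big(K_Z+\sum C_i\Big)=K+\sum_C(1-\lambda(C))\,C,\qquad\pi^*C_i=\sum_Cp_i(C)\,C.$$
A nodal curve on a smooth surface is log canonical, so (7) gives $\lambda(C)\ge0$. Also $\lambda(C)$ and the $p_i(C)$ are not all zero, since their sum is $1+\operatorname{mult}_C(K-\pi^*K_Z)\ge1$. Inequality (5) for $\pi$ says that
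$$\lambda(C)+\sum p_i(C)\,a_i\le a(C).$$
Since $k_i<(n+1)a_i$ for all $i$, the integer
$$k(C)=n\lambda(C)+\sum p_i(C)\,k_i$$
therefore satisfies $k(C)<(n+1)a(C)$. If $C$ is not null, (1) and (2) improve this to $k(C)\le na(C)$. Now
$$\pi^*T=nP+\sum_C\big(na(C)-k(C)\big)\,C,$$
and only null curves can have negative coefficients in this sum. Hence $P\cdot\pi^*T\ge nP^2>0$, which proves the claim.

As $T$ is a nonzero integral class and $P_Z$ is nef,
$$1\le\|T\|\le n\|P_Z\|+\frac1q\sum\|C_i\|\le\sqrt2\,n\,(P\cdot H)+\frac8d.$$
Thus $P\cdot H\ge1/(2n)$, and (3) gives $w\ge1/(8cn)$. Finally, $qr\le d^{14}\le2^{14d}$, $s\le2d^8$ and $d^9=(8r)^{432}$, so
$$\frac{3c}{w}\le24c^2n\le qn\le(qr)^{2^s}\le2^{2^{d^9}}=m_0(r).\qquad∎$$

This completes the proof of Theorem 2, and hence of Theorem 1.
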